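\documentclass[conference]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\def\Q{\mathcal{Q}}
\def\R{\mathcal{R}}
\def\Net{\mathcal{N}}
\def\B{\mathcal{B}}
\def\HH{\mathcal{H}}
\def\C{\mathbb{C}}
\def\MC{\operatorname{MC}}
\def\rk{\operatorname{rk}}
\def\spn{\operatorname{span}}

\begin{document}

\title{Exact One-Shot Capacities for Entanglement Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when an entanglement network meets its min-cut bound $\MC$ exactly. The regularized capacities of the quantum repeater network and of the tensor network are known to equal $\MC$, while the one-shot capacities $\Q_1\le\R_1$ can be smaller. We prove that $\Q_1=\MC$ once the edge dimensions exceed a polynomial in $\log\MC$ and in the inverse of the relative gap between the two smallest cut values. The protocol succeeds with certainty and has no error. It follows that regularization ends at a finite block length: for every network with $m$ edges, $n$ copies yield a maximally entangled state of dimension exactly $\MC^n$ for all $n\ge n_0=O(m^5\log(m\MC))$. The logarithmic dependence on $\MC$ is optimal. We also obtain $\Q_1=\MC$ after multiplying all dimensions by any sufficiently large integer.
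\end{abstract}

\section{Introduction}
\label{sec:intro}

A quantum repeater network turns entanglement between neighbors into entanglement between distant parties. We describe it by $\Net=(G,d,s,t)$, where $G=(V,E)$ is a connected graph with $m$ edges, $s$ is the source and $t$ is the sink. The two ends of an edge $e$ share a maximally entangled state $\Phi_{d_e}$ of dimension $d_e\ge2$, and these dimensions need not agree. The vertices may use local operations and classical communication (LOCC).

We use the capacities of Cui, Ji, Yu and Zeng~\cite{CJYZ}, which are measured as dimensions. All logarithms are in base two.

\begin{definition}
The one-shot repeater capacity $\Q_1(\Net)$ is the largest $r$ such that some LOCC protocol leaves $s$ and $t$ in the state $\Phi_r$, exactly and with probability one.
\end{definition}

The same data define a tensor network. Put a tensor at each vertex other than $s$ and $t$, with an index of size $d_e$ for each incident edge. Contraction gives a linear map $\beta$ from the edges at $s$ to the edges at $t$.

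\begin{definition}
The one-shot tensor network capacity $\R_1(\Net)$ is the largest possible rank of $\beta$. Write $\Net^{\boxtimes n}=(G,d^n,s,t)$ and $\Net^{\odot k}=(G,kd,s,t)$. The regularized capacities $\Q(\Net)$ and $\R(\Net)$ are the limits of $\Q_1(\Net^{\boxtimes n})^{1/n}$ and $\R_1(\Net^{\boxtimes n})^{1/n}$.
\end{definition}

The main theorem of~\cite{CJYZ} identifies $\R$ with the min-cut. The same value for $\Q$ belongs to a line of asymptotic results on assisted distillation~\cite{SVW,HOW,Pir}. The rounding argument of~\cite{CJYZ} loses a constant factor at each block length. Ranks asymptotic to the min-cut were later obtained for large edge dimensions~\cite{Has,HNQ,Yu}.

Exact equality is known in special cases. It holds when all $d_e$ are powers of one integer~\cite{CFSSM}, and $\R_1$ has been computed for most dimensions on the bridge graph~\cite{GLS}. The closest result to ours is due to Yu~\cite{Yu}. He showed that teleportation along an integer-valued multiplicative flow attains the min-cut of $\Net^{\odot k}$ for infinitely many $k$, namely the large multiples of an integer that depends on $\Net$. Such flows are limited by divisibility, and for some networks they miss the min-cut of every power $\Net^{\boxtimes n}$ (Sec.~\ref{sec:powers}).

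This work gives a condition for $\Q_1$ to equal the min-cut that involves only the sizes of the dimensions and cuts, and not their prime factors. Every network satisfies it after logarithmically many copies, and also after any large rescaling.

\section{The min-cut upper bound}
\label{sec:mincut}

\begin{definition}
A cut is a partition of $V$ into a part containing $s$ and a part containing $t$. Its value is the product of $d_e$ over the edges between the parts. The smallest value is $\MC(\Net)$.
\end{definition}

Every network satisfies~\cite{CJYZ,CFSSM}
\begin{equation}
\label{eq:upper}
\Q_1(\Net)\le\R_1(\Net)\le\MC(\Net).
\end{equation}
Here $\R_1$ corresponds to protocols that need only succeed with positive probability, and that need not produce a maximally entangled state. Our main theorem concerns the more demanding quantity $\Q_1$. Throughout the paper we put
\begin{equation}
c=10^9m^5,
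\end{equation}
a value that we have not tried to optimize.

\begin{theorem}
\label{th:main}
Let $M=\MC(\Net)$. Suppose that for some real $L\ge\max\{2,m,\log M\}$,
\begin{enumerate}
\item[(i)] $d_e\ge L^c$ for every edge $e$, and
\item[(ii)] every cut has value $M$ or at least $(1+1/L)M$.
\end{enumerate}
Then
\begin{equation}
\Q_1(\Net)=\R_1(\Net)=\MC(\Net).
\end{equation}
\end{theorem}

Any number of cuts may tie for the minimum. The proof occupies Sec.~\ref{sec:oneshot}. We first show that a hypothesis like (ii) is needed.

Let $\Net(a,b,w)$ be the bridge network with inner vertices $n_1,n_2$. The edges $sn_1$ and $n_2t$ have dimension $a$, the edges $sn_2$ and $n_1t$ have dimension $b$, and $n_1n_2$ has dimension $w$. Its cuts have values $ab$, $ab$, $wa^2$ and $wb^2$. The following lemma is contained in the formulas of~\cite{GLS}, and the case $\Net(3,5,2)$ goes back to~\cite{CFSSM}. We include a direct proof.

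\begin{lemma}
\label{lm:bridge}
If $a\le b<wa$ and $w(wa-b)<a$, then $\R_1<\MC=ab$ for the network $\Net(a,b,w)$.
\end{lemma}

\begin{IEEEproof}
We have $\beta=\sum_{i=1}^wX_i\otimes Y_i$ with $X_i:\C^a\to\C^b$ and $Y_i:\C^b\to\C^a$. We show that $\beta$ has a kernel. This is clear if the map $y\mapsto(Y_1y,\dots,Y_wy)$ has one. Otherwise the image of that map has codimension $wa-b$.

Requiring the $w$ vectors $(0,\dots,z,\dots,0)$ to lie in the image imposes fewer than $a$ linear conditions on $z\in\C^a$. So there are $z\ne0$ and $y_1,\dots,y_w$ with $Y_iy_j=\delta_{ij}z$. The $y_j$ are then linearly independent. Since $b<wa$, there are $x_1,\dots,x_w$, not all zero, with $\sum_iX_ix_i=0$. The nonzero vector $\sum_jx_j\otimes y_j$ is killed by $\beta$.
\end{IEEEproof}

For example, take $a=w+1$ and $b=wa-1$. All dimensions are at least $w$ and (ii) holds with $L=2w^2$, yet the min-cut is missed. So the dimensions in (i) must grow at least as a power of $L$.

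\section{One-shot Capacities}
\label{sec:oneshot}

A maximum flow for the capacities $\log d_e$ asks each edge to carry a system whose dimension is a real number. Rounding these numbers down leaves a small fraction of the basis states behind. We gather those states in sectors that every node can recognize, and send them through the same edges as the others. The work lies in doing this with only slightly more entanglement than the flow uses.

\begin{definition}
Let $\HH$ and $\HH'$ be subspaces of tensor products of local spaces. A group of nodes can \emph{transfer} $\HH$ onto $\HH'$ if they have an LOCC protocol, using the stated entanglement, such that every sequence of outcomes acts on $\HH$ as a scalar multiple of a unitary $\HH\to\HH'$.
\end{definition}

Transfers can be composed, and the resulting unitary is known from the outcomes. Suppose a space $\C^M$ at $s$ can be transferred onto a space $\C^M$ at $t$. Then $s$ can send half of $\Phi_M$ and $t$ can undo the unitary, so $\Q_1\ge M$. We also use that $\Phi_d$ converts to $\Phi_{d'}$ with certainty when $d'\le d$~\cite{Nie}.

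\subsection{Trees and boxes}

A \emph{box} over a set of nodes is a product $Y=\prod_xY_x$ of nonempty finite sets. The sets $Y_x$ are its \emph{sides}, and $|Y|$ is its \emph{volume}. A \emph{direct sum} $\bigoplus_\lambda Y^\lambda$ is a union of boxes whose sides at each node are pairwise disjoint. Thus every node can read $\lambda$ from its own coordinate. Points label orthonormal basis vectors. A bijection between sets of points is identified with its $0/1$ matrix, extended by zero to the other basis vectors.

Suppose the nodes form a tree $T$. For an operator $\pi$ between tensor products of local spaces, let $\rk_e\pi$ be its operator Schmidt rank between the two components of $T-e$. This rank is subadditive, submultiplicative and invariant under transposition.

The next lemma combines state construction on trees~\cite{YSM} with gate teleportation. Labels are erased by Fourier measurements, as in~\cite{KLNR}.

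\begin{lemma}
\label{lm:tree}
Let $\Sigma=\bigoplus_\lambda Y^\lambda$ be a direct sum of boxes over a tree $T$. Let $\pi$ map $\spn\Sigma$ unitarily onto $\HH'$, with $\rk_e\pi\le r_e$ for each edge $e$. Then the states $\Phi_{r_e}$ on the edges suffice to transfer $\spn\Sigma$ onto $\HH'$.
\end{lemma}

\begin{IEEEproof}
For each $\lambda$ consider the state
\[
\ket{\pi_\lambda}=|Y^\lambda|^{-1/2}\sum_{y\in Y^\lambda}\ket{y}\otimes\pi\ket{y},
\]
where node $x$ holds $y_x$ and its own output factor. Its Schmidt rank across $e$ is at most $r_e$. To prepare it, a root creates the whole state, compresses the part of each subtree to its support, and teleports that part to the corresponding child. Each child decompresses and repeats.

This uses local isometries, which depend on $\lambda$, and teleportations of dimension $r_e$, which do not. Let each node control its isometries on the label of its input. The result is the map $\ket{y}\mapsto\ket{y}\ket{\pi_\lambda}$ for $y\in Y^\lambda$, applied coherently over all $\lambda$.

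Number the labels from $0$. Let $Q$ be a common multiple of the sizes of all sides that exceeds the number of labels, and let $\omega=e^{2\pi i/Q}$. Node $x$ measures its input together with its copy of $y_x$. The outcomes are $(j,k,l)\in\mathbb{Z}_Q^3$ and the operators are
\[
Q^{-3/2}\sum_\lambda|Y_x^\lambda|\,\omega^{l\lambda}\bra{\Phi^\lambda_{jk}}.
\]
Here $\ket{\Phi^\lambda_{jk}}$ is the Bell basis of $\C^{Y_x^\lambda}\otimes\C^{Y_x^\lambda}$, with $j,k$ reduced modulo $|Y_x^\lambda|$. These operators form a measurement on the support of the state, because the sum over $l$ removes the terms between different labels and each Bell vector occurs for $(Q/|Y_x^\lambda|)^2$ pairs $(j,k)$.

Projecting on a Bell vector teleports the input with amplitude $1/|Y_x^\lambda|$ and a unitary error. So if $T$ has $h$ nodes, each joint outcome applies $Q^{-3h/2}\,\pi\circ\bigoplus_\lambda W_\lambda$, with $W_\lambda$ a unitary on $\spn Y^\lambda$.
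\end{IEEEproof}

We will rearrange families of boxes by three kinds of \emph{moves}. A \emph{split} divides a box in two by dividing one side. A \emph{join} is the inverse of a split. A \emph{shift} halves one side and doubles another, by passing one bit between two nodes. Each move is a bijection on points, and is a sum of at most two operators that are products over the nodes. Logarithmic bounds for dissections are familiar from Kenyon's square tilings~\cite{Ken}, but the following elementary bound is enough here.

\begin{lemma}
\label{lm:dissect}
Let $N_x$ be positive integers indexed by $h$ nodes, with $\prod_xN_x\le2^{L-1}$. Consider two families with at most $q$ boxes altogether, whose sides at $x$ have size at most $N_x$. Suppose they have the same total volume, and that it is at most $\prod_x2^{\lfloor\log N_x\rfloor}$. Then one family can be turned into the other by at most $3qL^{h+1}$ moves, during which the sides at $x$ never exceed $N_x$.
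\end{lemma}

\begin{IEEEproof}
Choose integer vectors $\gamma(0),\gamma(1),\dots$ that lead from $0$ to $(\lfloor\log N_x\rfloor)_x$, increasing one entry by one at each step. Split every box according to the binary expansions of its side lengths. Each box gives at most $L^h$ pieces, whose side lengths are powers of two. A piece of volume $2^\ell$ reaches the side lengths $2^{\gamma_x(\ell)}$ after at most $\ell\le L$ shifts, with each side changing monotonically.

Two boxes of shape $\gamma(\ell)$ can be joined into one of shape $\gamma(\ell+1)$, and this shape exists by the volume bound. Join boxes until no shape is repeated. The family obtained depends only on the total volume. We used at most $(L+2)L^h$ moves for each original box. Now carry out this procedure for the first family, and its reverse for the second.
\end{IEEEproof}

\subsection{Networks with two layers}

Let $H$ be a connected bipartite graph with $p\ge1$ edges, possibly parallel. Call the nodes of one class \emph{senders} and those of the other \emph{receivers}.

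\begin{theorem}
\label{th:two}
Let $\phi_e$ be real numbers such that $a_x=\prod_{e\ni x}\phi_e$ is an integer for every node $x$ of $H$, and put $P=\prod_e\phi_e$. Suppose
\[
L\ge\max\{16p,\,1+\log P\},\qquad \phi_e\ge L^{48p^3}\ \text{for all }e.
\]
If each edge carries a maximally entangled state of dimension $\lfloor(1+1/L)\phi_e\rfloor$, then the senders' space $\bigotimes_u\C^{a_u}$ can be transferred onto the receivers' space $\bigotimes_w\C^{a_w}$.
\end{theorem}

We set up the proof. Order the $h\le p+1$ nodes as $v_1,\dots,v_h$ so that each $v_j$ with $j\ge2$ is joined to an earlier node by an edge $e_j$. Let $T_j$ be the tree on $v_1,\dots,v_j$ with edges $e_2,\dots,e_j$. There will be rounds $j=2,\dots,h$, and round $j$ uses the edges of $T_j$. Let $n_e\le p$ be the number of rounds that use $e$, so $n_e=0$ outside $T_h$.

Let $F=2^\kappa$ be the power of two with $L^{p+6}\le F<2L^{p+6}$, and let $K=\{0,1\}^\kappa$. Define
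\[
g_e=\lfloor\phi_eF^{-2n_e}\rfloor,\qquad f_e=g_eF^{2n_e},\qquad \mu_e=\lfloor\log g_e\rfloor.
\]
Since $F\le L^{8p}$, we have $\phi_e\ge F^{6p^2}$ and $g_e\ge F^{4p^2}$. Attach to $e$ one \emph{data register} with $g_e$ values and $2n_e$ \emph{control registers} with values in $K$. At first the sender holds all of them. In round $j$, one more control register on each edge of $T_j$ passes to the receiver.

For a set $U$ of senders, let $E(U)$ be the set of their edges, and put
\[
\rho(U)=\prod_{u\in U}a_u-\prod_{e\in E(U)}f_e,\qquad \mu(U)=\sum_{e\in E(U)}\mu_e.
\]
We have $f_e\le\phi_e\le(1+F^{-4p^2})f_e$ and $f_e\le2^{\mu_e+1}F^{2n_e}$, and also $\sum_en_e\le p^2$. Therefore
\begin{equation}
\label{eq:small}
0\le\rho(U)\le2pF^{-4p^2}\,2^pF^{2p^2}\,2^{\mu(U)}\le F^{-p}\,2^{\mu(U)}.
\end{equation}

Let $U_j$ be the set of senders in $T_j$. Let $Z_j$ be the box over $T_j$ of all values of the registers on $E(U_j)$, each held by its owner after round $j$. For every power $2^\ell$ in the binary expansion of $\rho(U_j)$, choose integers $0\le\ell_e\le\mu_e$, $e\in E(U_j)$, with sum $\ell$. This is possible by \eqref{eq:small}. Form the box with side $\prod_{e\ni u}\{0,1\}^{\ell_e}$ at each sender $u$ and a single point at each receiver. Let $\B_j$ be the direct sum of these boxes, of which there are at most $L$, and put
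\[
\Sigma_j=Z_j\oplus\B_j,\qquad\text{so that}\quad|\Sigma_j|=\prod_{u\in U_j}a_u.
\]
Finally, let $A_x$ be a set with $a_x$ elements if $x$ is a sender, and a single point if $x$ is a receiver.

\begin{lemma}
\label{lm:round}
For $2\le j\le h$ there is a bijection $\pi_j:\Sigma_{j-1}\times A_{v_j}\to\Sigma_j$ such that
\[
\rk_e\pi_j\le(1+60/L^3)F
\]
for every edge $e$ of $T_j$.
\end{lemma}

\begin{IEEEproof}
Write $v=v_j$, and let $w$ be its neighbor in $T_j$. If $v$ is a sender, write $A_v=\bar A\sqcup S$, where $\bar A$ is identified with the values of the registers on the edges at $v$ and $|S|=\rho(\{v\})$. If $v$ is a receiver, put $\bar A=A_v$ and $S=\emptyset$.

Let $z_e\in K$ be the control register that crosses $e$ in this round. Let $X_x$ be the set of values of the registers that stay at $x$. Both $Z_{j-1}\times\bar A$ and $Z_j$ are copies of
\[
Z=\prod_{x\in T_j}X_x\times\prod_{e\in T_j}K,
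\]
and they differ only in the owners of the $z_e$. Let $D$ be the identity map from the first copy to the second. The remaining part of the range is $\B_j$, and the remaining part of the domain is
\begin{equation}
\label{eq:rest}
(Z_{j-1}\times S)\ \sqcup\ (\B_{j-1}\times\bar A)\ \sqcup\ (\B_{j-1}\times S).
\end{equation}

We will turn \eqref{eq:rest} into $\B_j$ by a sequence of bijective \emph{steps}. Every intermediate set is produced by one step and consumed by one step. We place each intermediate set in its own \emph{room}, meaning a subset of $Z$ on which $z_{e_j}$ takes a prescribed value. As in Hilbert's hotel, all steps can then be carried out at once:
\begin{equation}
\label{eq:hotel}
\pi_j=D-\sum_YD\Pi_Y+\sum_{\text{steps }\sigma}\sigma.
\end{equation}
Here $Y$ runs over the intermediate sets and $\Pi_Y$ is the projector onto $\spn Y$. Every point of the domain is sent somewhere exactly once, and every point of the range is reached exactly once. So \eqref{eq:hotel} is a bijection. The gain is that the ranks of the steps add, whereas composing the steps would multiply them.

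A box with sides of size at most $|X_x|$ can be \emph{stored} in a room, by identifying its sides with subsets of the $X_x$ and setting $z_e=0$ for all $e\ne e_j$. A sender $u$ keeps its data registers, so $|X_u|\ge2^{\mu(\{u\})}$. Hence the boxes of $\B_{j-1}$ and $\B_j$ have small enough sides. By \eqref{eq:small}, we also have $|S|F^p\le|X_v|$.

The steps come in three groups.

1. Suppose $S\ne\emptyset$. List the bits $b_1,\dots,b_q$ of the registers $z_e$ with $e\ne e_j$, edge by edge, in order of nondecreasing distance from $v$. Then $2^q\le F^p$. For $0\le i\le q$, let $Y_i$ be the subset of a fresh room on which $b_1=\dots=b_i=0$ and the coordinate in $X_v$ lies in a fixed copy of $S\times\{0,1\}^i$. All other coordinates are free.

The first step sends $Z_{j-1}\times S$ to $Y_0$ and keeps the values of all registers of $Z_{j-1}$. The step from $Y_{i-1}$ to $Y_i$ appends $b_i$ to the string in $X_v$, resets $b_i$ to zero and changes the room. The last set $Y_q$ is a stored box.

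2. Suppose $v$ is a sender and $\B_{j-1}$ is nonempty. Then $w$ is a receiver and $j\ge3$. So $w$ has already received a control register, and $|X_w|\ge F$. Each box $B$ of $\B_{j-1}$ has a single point as its side at $w$, and $B\times\bar A=B\times X_v\times K$. One step sends this set to a stored box. It keeps the coordinate in $X_v$ and writes the incoming value of $z_{e_j}$ into $X_w$.

3. We are left with at most $2L+1$ boxes. They are the stored boxes just obtained and the boxes of $\B_{j-1}\times S$, or simply the boxes of $\B_{j-1}\times A_v$ if $v$ is a receiver. Their total volume is $\rho(U_j)\le2^{\mu(U_j)}$. Apply Lemma~\ref{lm:dissect}, with $N_x=|X_x|$, to turn them into copies of the boxes of $\B_j$. Each move is a step, and each box it creates is stored in a fresh room. Finally, one step for each resulting box sends it to the corresponding box of $\B_j$.

The moves number at most $12L^{h+2}$ and the other steps at most $3L$, since $2^q\le P$. So there are $\nu\le15L^{p+3}$ steps and at most $2\nu$ intermediate sets. As $2\nu\le F$, there are enough rooms.

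It remains to bound the ranks. Fix an edge $e$ of $T_j$. Its \emph{quiet side} is $\{v\}$ if $e=e_j$, and otherwise the component of $T_j-e$ that does not contain $v$. Fixing the value of $z_e$ gives a decomposition
\[
D=\sum_{z\in K}D'_z\otimes D''_z,
\]
with $D''_z$ acting on the quiet side. Call an operator \emph{passive} if it has the form $\sum_zC_z\otimes D''_z$. The passive terms of \eqref{eq:hotel}, including $D$, have a sum of rank at most $F$. We claim that every other step has rank at most two across $e$, and every other term $D\Pi_Y$ has rank at most one.

For the steps in group 3 and for the stored boxes $Y$, no register $z_{e'}$ is free, so the claim holds. A step in group 2 is passive if $e=e_j$. For any other $e$ it is a product, because $v$ and $w$ lie on the same side.

Consider group 1. If $e=e_j$, then $z_e$ is fixed on each $Y_i$, and a step passes at most one bit across $e$. Let $e\ne e_j$. The first step and $D\Pi_{Y_0}$ are passive. Suppose that $i\ge1$ and that $b_i$ belongs to an edge listed after $e$. Then $z_e=0$ on both $Y_{i-1}$ and $Y_i$. So $D\Pi_{Y_i}$ is a product, and the step into $Y_i$ is a sum of two products, one for each value of $b_i$. In the remaining case, both operators leave all coordinates on the quiet side free and unchanged, apart from $z_e$, because the edges inside that side are listed after $e$. They are therefore passive.

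This proves the claim, and $\rk_e\pi_j\le F+4\nu\le(1+60/L^3)F$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:two}]
Identify $A_{v_1}$ with $\Sigma_1$, and compose the bijections of Lemma~\ref{lm:round}, each extended by the identity on the later nodes. We get a bijection $\pi:\prod_xA_x\to\Sigma_h$. It satisfies $\rk_e\pi\le r^{n_e}$ on the edges of $T_h$, where $r=\lfloor(1+60/L^3)F\rfloor$.

Repeat the construction with senders and receivers exchanged, using the same trees and registers. This gives a bijection $\pi'$ from the basis of the receivers' space onto a direct sum $\Sigma'_h=Z'_h\oplus\B'_h$, with the same rank bounds. Both $\B_h$ and $\B'_h$ have volume $P-\prod_ef_e$, so we may choose the same numbers $\ell_e$ for both.

In $Z_h$ and in $Z'_h$, each end of $e$ holds $n_e$ control registers. Thus $\Sigma_h$ and $\Sigma'_h$ differ only in which end of $e$ holds the data register or, in the other summands, the string in $\{0,1\}^{\ell_e}$. Either of these fits in dimension $g_e$, and every node can read which summand it is in. So local isometries and one teleportation of dimension $g_e$ along each edge transfer $\spn\Sigma_h$ onto $\spn\Sigma'_h$.

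Precede this by Lemma~\ref{lm:tree} for $\pi$, and follow it by Lemma~\ref{lm:tree} for $(\pi')^{-1}$, whose matrix is the transpose of that of $\pi'$. The total dimension used on $e$ is the integer
\[
g_er^{2n_e}\le(1+60/L^3)^{2p}\phi_e\le(1+240p/L^3)\phi_e.
\]
This is at most $(1+1/L)\phi_e$, since $L\ge16p$.
\end{IEEEproof}

\subsection{General networks}

We divide the network along its minimum cuts, in the manner of~\cite{PQ}, and reduce each piece to two layers.

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
By \eqref{eq:upper}, it suffices to transfer $\C^M$ from $s$ to $t$.

\emph{Blocks.} Call an edge \emph{tight} if it crosses some minimum cut, and \emph{loose} otherwise. Put $\eta=\frac1m\log(1+1/L)$. Give capacity $\log d_e$ to each tight edge and $\log d_e-\eta$ to each loose edge. By (ii), the smallest total capacity of a cut is still $\log M$. The max-flow min-cut theorem~\cite{FF} gives a flow of this value. Orient the edges along the flow, and let $x_e\ge0$ be its value on $e$. Every minimum cut is saturated, with all its edges directed away from the source side. In particular, $x_e=\log d_e$ on tight edges.

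The \emph{blocks} are the connected components of the graph on $V$ formed by the loose edges. No minimum cut divides a block. Each tight edge leaves the source side of some minimum cut, and no tight edge enters that side. So the blocks can be ordered in such a way that all tight edges point forward.

Add an edge of dimension $M$ that enters $s$ from outside, and one that leaves $t$. Treat them as tight, with flow $\log M$. The tight edges entering and leaving a block are its \emph{inputs} and \emph{outputs}. By flow conservation, the input dimensions and the output dimensions have the same product $P$. Since $G$ is connected, every block has an input and an output. The edges that pass the position just before a block all point forward, carry a total flow of $\log M$, and include its inputs. Hence $P\le M$.

We will show that each block can transfer its inputs onto its outputs using only its loose edges. Treating the blocks in order, and teleporting along the tight edges, then proves the theorem.

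\emph{Large arcs.} Fix a block and put $\delta=\frac c4\log L$. Replace each loose edge with $x_e\ge\delta$ by an arc of value $x_e$. Replace each other loose edge by two opposite arcs, of values $x_e+\delta$ and $\delta$. By (i), the arcs on an edge $e$ have total value at most $\log d_e-\eta$. Turn each input into an arc from a new sender node, and each output into an arc to a new receiver node. These nodes are registers held by the adjacent vertex of the block.

Flow is conserved at every vertex of the block, and all arcs have value at least $\delta$. Every vertex can be reached from a sender. Indeed, no arc enters the set of unreachable vertices, so by conservation no arc leaves it. The block is connected and has an input, so this set is empty. In the same way, every vertex can reach a receiver. There are at most $\tau=4m$ arcs, and hence at most $\tau$ vertices in the block.

\emph{Large walks.} For each vertex $y$ of the block, fix a simple path $I_y$ from a sender to $y$ and a simple path $O_y$ from $y$ to a receiver. Let $I_y$ be empty when $y$ is a sender, and let $O_y$ be empty when $y$ is a receiver. The \emph{basic walks} are $W_y=I_yO_y$ for the vertices $y$ of the block, and $W_\alpha=I_y\,\alpha\,O_z$ for the arcs $\alpha=(y,z)$. There are at most $2\tau$ of them, and each uses an arc at most three times.

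Give each basic walk the weight $\theta=\delta/(6\tau)$ and subtract these walks from the flow. What remains is nonnegative. Decompose it into cycles, which we discard, and at most $\tau$ weighted simple paths from senders to receivers. As a vector of arc counts, a path with arcs $\alpha_1,\dots,\alpha_l$ and inner vertices $y_1,\dots,y_{l-1}$ equals
\[
\sum_{i=1}^lW_{\alpha_i}-\sum_{i=1}^{l-1}W_{y_i}.
\]
Replace each path of weight below $\theta/(2\tau)$ by this combination. A basic walk loses at most $\theta/2$ of its weight in total.

We now have $p\le3\tau=12m$ walks, each of weight at least
\[
\frac{\theta}{2\tau}=\frac{c\log L}{768m^2}.
\]
Their total weight on an arc, counted with multiplicity, is at most its value. Equality holds on the input and output arcs, since cycles avoid them.

\emph{Two layers.} Let $H$ have one edge for each walk, joining its sender to its receiver, and let $\log\phi$ be the weight of the walk. The product of the $\phi$ at a node of $H$ is the dimension of that input or output. For an arc $\alpha=(y,z)$ inside the block, $W_\alpha$ shares its sender with $W_y$ and its receiver with $W_z$. Each sender and each receiver is attached to some $W_y$ through the basic walk of its own arc. Since the block is connected, so is $H$.

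Put $L'=144m^2L$. Then $\max\{16p,1+\log P\}\le L'\le L^{11}$. Moreover,
\[
\frac{c}{768m^2}\ge11\cdot48\,(12m)^3,
\]
so every edge of $H$ has $\phi\ge(L')^{48p^3}$. Thus Theorem~\ref{th:two} applies with $L'$ in place of $L$.

We supply the states it needs by entanglement swapping along the walks. A loose edge $e$ is traversed at most $6p$ times in total. So the product of the dimensions used on it is at most $(1+1/L')^{6p}\,2^{-\eta}d_e$. This is at most $d_e$, because
\[
(1+1/L')^{6pm}\le1+12pm/L'\le1+1/L=2^{m\eta}.
\]
Hence the block can transfer its inputs onto its outputs.
\end{IEEEproof}

\section{The network $(G,d^n,s,t)$}
\label{sec:powers}

We now remove the limit from the theorem of~\cite{CJYZ}. We use the elementary bound
\begin{equation}
\label{eq:elem}
2^n\ge(n\Delta)^c\quad\text{for real }\Delta\ge2,\ n\ge4c\log(c\Delta).
\end{equation}
It holds because such an $n$ satisfies both $n\ge2c\log\Delta$ and $n\ge2c\log n$.

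\begin{theorem}
\label{th:powers}
For every network $\Net$ and every integer $n\ge4c\log\bigl(cm\MC(\Net)\bigr)$,
\begin{equation}
\Q_1(\Net^{\boxtimes n})=\R_1(\Net^{\boxtimes n})=\MC(\Net)^n.
\end{equation}
\end{theorem}

\begin{IEEEproof}
Let $M=\MC(\Net)$ and $L=nmM$, so that $L\ge\max\{2,m,\log M^n\}$. Cut values are integers. Hence a cut of $\Net^{\boxtimes n}$ has value $M^n$, or at least $(M+1)^n\ge(1+1/L)M^n$. By \eqref{eq:elem}, every edge has dimension at least $2^n\ge L^c$. Theorem~\ref{th:main} applies.
\end{IEEEproof}

The integer flows of~\cite{Yu} cannot give this result. Consider the $n$th power of $\Net(2,3,2)$, whose min-cut is $6^n$. A flow of this value saturates the four outer edges. If it sends dimension $f$ from $n_1$ to $n_2$ and dimension $f'$ back, conservation requires $2^nf'=3^nf$. Then $ff'\ge6^n$, while the middle edge has dimension only $2^n$.

For a fixed graph, the threshold in Theorem~\ref{th:powers} is $O(\log\MC)$. This order is the best possible, even for $\R_1$.

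\begin{theorem}
\label{th:lower}
Let $\Net=\Net(a,2a-1,2)$ with $a\ge2$, so that $\MC(\Net)=a(2a-1)$. Then
\begin{equation}
\R_1(\Net^{\boxtimes n})<\MC(\Net)^n
\end{equation}
whenever $n4^n<2a$. As $a\to\infty$, this covers all $n$ up to $(\frac14-o(1))\log\MC(\Net)$.
\end{theorem}

\begin{IEEEproof}
We have $\Net^{\boxtimes n}=\Net(a^n,(2a-1)^n,2^n)$, and
\[
0<2^n\bigl((2a)^n-(2a-1)^n\bigr)\le n2^{2n-1}a^{n-1}<a^n.
\]
Lemma~\ref{lm:bridge} gives the claim.
\end{IEEEproof}

\section{The network $(G,kd,s,t)$}
\label{sec:multiples}

It was conjectured in~\cite{CFSSM} that $\R_1(\Net^{\odot k})=\MC(\Net^{\odot k})$ for all large $k$, and the bridge graph was treated in~\cite{CJYZ}. Theorem~\ref{th:main} yields the stronger statement for $\Q_1$, without the divisibility condition on $k$ in~\cite{Yu}.

\begin{theorem}
\label{th:multiples}
Let $\Delta=\prod_ed_e$. For every integer $k\ge(c\Delta)^{4c}$,
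\begin{equation}
\Q_1(\Net^{\odot k})=\MC(\Net^{\odot k}).
\end{equation}
\end{theorem}

\begin{IEEEproof}
Put $L=\Delta\log k$. Since $\Delta\ge2^m$, we have $L\ge\max\{2,m,\log(k^m\Delta)\}$, and the min-cut is at most $k^m\Delta$. Every cut value has the form $k^jq$ for an integer $1\le q\le\Delta$. Two different values with the same $j$ differ by a factor of at least $1+1/\Delta$. Two values with different $j$ differ by a factor of at least $k/\Delta\ge2$. This gives (ii). Condition (i) follows from \eqref{eq:elem} with $n=\log k$.
\end{IEEEproof}

Lemma~\ref{lm:bridge} shows that the dimensions in Theorem~\ref{th:main} must grow as the gap between cut values shrinks. We do not know whether they must also grow with $\log\MC$, which enters our proof through the number of moves in Lemma~\ref{lm:dissect}. The best dependence of the exponent $c$ on the graph also remains open.

\end{document}
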